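# A quasi-hereditary cover of the cyclotomic BMW algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r$ and all $\mathbf u$-admissible parameters, we construct a split quasi-hereditary cover of the cyclotomic BMW algebra $\mathscr B_{r,n}$, apart from one unavoidable exception at $n=2$. The cover commutes with arbitrary base change, and its standard modules lift the cell modules. We deduce that $\mathscr B_{r,n}$ is cellular for a weaker partial order than the usual one.

## 1. Introduction

Fix positive integers $r$ and $n$. The cyclotomic BMW algebras $\mathscr B_{r,n}$ go back to Häring-Oldenburg [HO]. For odd $r$ and $\mathbf u$-admissible parameters, Rui and Xu [RX] proved that they are cellular [GL] and labelled their irreducible modules. Cellularity for every $r$ was established in [WY, G1, RS], and non-admissible parameters were treated in [G2]. Over $\mathbb C$, a graded cellular basis has recently been found for certain parameters at roots of unity [Gr].

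For Ariki–Koike algebras, Dipper, James and Mathas [DJM] proved more than cellularity. The cell modules come from the standard modules of the cyclotomic $q$-Schur algebra, which is defined over the generic ring and is a quasi-hereditary cover [Ro] after every specialization. We strengthen the theorem of Rui and Xu in the same way, for every $r$ and over every commutative ring with $\mathbf u$-admissible parameters.

- There is a split quasi-hereditary algebra $\mathscr S_{r,n}$, compatible with base change, with an idempotent $e$ such that $e\mathscr S_{r,n}e=\mathscr B_{r,n}$. Multiplication by $e$ sends standard modules to cell modules. It is fully faithful on projective modules, except possibly when $n=2$ and the $\omega_a$ generate a proper ideal (Theorem 6.2). This exception cannot be removed (Remark 6.3).
- The algebra $\mathscr B_{r,n}$ is cellular for the order $\succeq$ of Definition 2.5 (Theorem 7.1). The usual order compares any two multipartitions of different sizes, and $\succeq$ does not.

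Roots of unity, including $q^2=-1$, and repeated $u_i$ are allowed. As in [RX], $q-q^{-1}$ is assumed invertible. We do not claim that $\mathscr S_{r,n}$ has an anti-involution.

The difficulty is that Ariki–Koike algebras occur in $\mathscr B_{r,n}$ as subquotients, so their permutation modules cannot simply be induced. We adjoin auxiliary generic cyclotomic parameters and lift the permutation modules one row and one component at a time. We then remove the auxiliary parameters and descend to the generic ring.

Section 2 recalls the algebras, and Section 3 defines the lifts we need. Section 4 adds a row, and Section 5 adds components. The cover is constructed in Section 6 and the cellular basis in Section 7.

The closest earlier results are the Schur algebras of Brauer algebras [HP, HK] and their relatives [Bo, CZ, Pa]; see also the Brauer webs of [SSW]. The permutation modules in that setting are induced from subalgebras. Over a field, [HHKP] also treats ordinary BMW algebras, provided the cell modules form a standard system. Our use of universal extensions follows [DR, DPS]. Section 5 is modelled on Webster's red strands [We] and on the rescaling of cups and caps in [BSW].

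## 2. Cyclotomic BMW algebras

Let $R$ be a commutative ring containing units $q$, $\delta=q-q^{-1}$ and $u_1,\dots,u_r$. The parameters $\varrho$ and $\omega_a$ are always $\mathbf u$-admissible [RX, 3.15]. Thus $\varrho^{-1}=\alpha u_1\cdots u_r$, where $\alpha=\pm1$ for odd $r$ and $\alpha\in\{q^{-1},-q\}$ for even $r$. Once $\alpha$ is fixed, all parameters are specialized from
$$R_0=\mathbb Z[q^{\pm1},\delta^{-1},u_1^{\pm1},\dots,u_r^{\pm1}].$$
For even $r$, replacing $q$ by $-q^{-1}$ preserves the algebra and exchanges the two values of $\alpha$. We therefore take $\alpha=-q$ in that case, and define cell modules using this $q$. Modules are left modules.

**Definition 2.1** ([GRS]). The affine Kauffman category is the $R$-linear monoidal category of framed tangles whose strands may carry invertible dots $X$. Its objects are $0,1,2,\dots$. Write $T,\cup,\cap$ for the crossing, cup and cap, and put $E=\cup\cap$. A subscript $i$ places a generator to the right of $i-1$ vertical strands. The relations are
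$$T-T^{-1}=\delta(1-E),\qquad T\cup=\varrho\cup,\qquad \cap\cup=\omega_0,$$
$$TX_1T=X_2,\qquad X_1X_2\cup=\cup,\qquad \cap X_1X_2=\cap .$$
The category $\mathcal C=\mathcal C(\mathbf u)$ is obtained by imposing $\prod_i(X_1-u_i)=0$ and $\cap X_1^a\cup=\omega_a$ at the left edge of diagrams.

By [GRS], the morphism spaces of $\mathcal C$ are free and $\mathcal C(k,k)=\mathscr B_{r,k}$, which we abbreviate to $\mathscr B_k$. Let $*$ be the anti-involution that fixes $T,X$ and exchanges $\cup,\cap$.

Put $z_s=X_1^s\cup$ and $o_s=\cap z_s$. For $s\ge1$, [RX, 2.3] gives the following identities in the affine category:
$$X_1^sT=T^{-1}X_2^s+\delta\sum_{0<i<s}X_1^{s-i}(E-1)X_2^i,\tag{2.2}$$
$$Tz_s=\varrho^{-1}z_{-s}+\delta\sum_{0<i<s}(z_{-i}o_{s-i}-z_{s-2i}).\tag{2.3}$$
Their mirror images, obtained by inverting $T,X,\varrho$ and negating $\delta$, also hold.

A morphism has *degree at most $d$* if it is a combination of diagrams with at most $d$ dots $X^{\pm1}$. By [RX, 4.21] and (2.3), $1_k\otimes o_s$ is a Laurent polynomial in $X_1,\dots,X_k$ of degree at most $|s|$.

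Let $\mathscr H_j$ be the Ariki–Koike algebra. For an $r$-partition $\lambda$ of $j$, put
$$m_\lambda=\prod_{s=2}^r\ \prod_{i\le|\lambda^{(1)}|+\dots+|\lambda^{(s-1)}|}(X_i-u_s)\sum_{w\in\mathfrak S_\lambda}q^{l(w)}T_w\in\mathscr H_j .$$
Let $S^\lambda$ be the cell module for the basis $T_{d(\mathfrak s)}^*m_\lambda T_{d(\mathfrak t)}$ of [DJM]. Let $\Lambda$ be the set of $r$-partitions of $n,n-2,\dots$. The usual order is $\lambda\unrhd\mu$ if $|\lambda|<|\mu|$, or if $|\lambda|=|\mu|$ and $\lambda$ dominates $\mu$.

A $\mathcal C$-module is a linear functor from $\mathcal C$ to $R$-modules. Let $\mathcal C^{<j}$ be the ideal generated by the objects less than $j$. For an $\mathscr H_j$-module $M$, put
$$\Delta_j=\mathcal C(j,-)/\mathcal C^{<j}(j,-),\qquad \Delta(M)=\Delta_j\otimes_{\mathscr H_j}M .$$
We use the known results in the following form.

**Theorem 2.4** ([RX, 5.41], [RS, §2], [GRS]).

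(a) *We have $\Delta_j(j)=\mathscr H_j$. The right $\mathscr H_j$-module $\Delta_j(j+2f)$ is free of rank $r^f\binom{j+2f}{2f}(2f-1)!!$, and $\Delta_j$ vanishes on other objects. Moreover $\mathcal C^{<j+1}/\mathcal C^{<j}\cong\Delta_j\otimes_{\mathscr H_j}\Delta_j^*$.*

(b) *For $\lambda\in\Lambda$ of size $j$, let $y_{\mathbf s}$ run through the products $xT^*_{d(\mathfrak s)}$, where $x$ runs through lifts of a basis of $\Delta_j(n)$ and $\mathfrak s$ is a standard $\lambda$-tableau. For any lifts $\hat m_\lambda\in\mathscr B_j$ of the $m_\lambda$, the elements $y_{\mathbf s}\hat m_\lambda y_{\mathbf t}^*$ form a basis of $\mathscr B_n$. It satisfies the cellular multiplication axiom for $\unrhd$, with cell modules $\Delta(S^\lambda)(n)$.*

(c) *Over a field in which $q,u_1,\dots,u_r$ are algebraically independent over $\mathbb Q$, all $\mathcal C$-modules are semisimple. The $\Delta(S^\lambda)$ are the simple modules. They are absolutely simple and pairwise non-isomorphic.*

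**Definition 2.5.** Order the rows of a multipartition first by component and then from top to bottom. Write $\lambda\succeq\mu$ if, for every row, $\lambda$ has at most as many boxes as $\mu$ in that row and all later rows together.

For equal sizes this is dominance, and $\lambda\succeq\mu$ implies $\lambda\unrhd\mu$. For $r=1$, the partitions $(1,1)$ and $(4)$ are comparable for $\unrhd$ but not for $\succeq$.

## 3. Good modules

The aim of this section is to define the modules whose endomorphism algebra will be the cover.

Let $\tilde R$ be obtained from $R_0[v_0^{\pm1},\dots,v_r^{\pm1}]$ by inverting all $1-cv$, where $c\in R_0^\times$ and $v\ne1$ is a Laurent monomial in the $v_i$. These elements are nonzero over every residue field of $R_0$. Hence $\tilde R$ is a Noetherian domain that is faithfully flat over $R_0$. Let $K$ be its fraction field. *Rank* means dimension after tensoring with $K$.

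**Assumption 3.1.** In Sections 3–5 the ground ring $\mathcal R$ is $R_0$ or $\tilde R$. We replace $\mathbf u$ by a non-empty list $\mathbf w$ of $\ell$ distinct indeterminates $u_i,v_i$ lying in $\mathcal R$, with $\ell\equiv r\pmod 2$. The parameters are $\mathbf w$-admissible with the same $\alpha$.

The family $Z=(X_1\cdots X_k)_k$ commutes with all morphisms. It acts on $\Delta(S^\lambda)$ as a power of $q$ times $\prod_sw_s^{|\lambda^{(s)}|}$.

For a $\mathcal C$-module $N$, let $N_{\le j}$ be the submodule generated by the $N(i)$ with $i\le j$. Define $\mathscr H_j$-modules
$$\Gamma_jN=N(j)/N_{\le j-1}(j),\qquad L_jN=\operatorname{Hom}_{\mathscr H_j}(\Delta_j,\mathscr H_j)\otimes_{\mathcal C}N .$$
Both functors are right exact and commute with base change, and
$$\operatorname{Hom}_{\mathcal C}(N,\Delta(M))=\operatorname{Hom}_{\mathscr H_j}(L_jN,M).$$

**Lemma 3.2.** (a) *If $\Gamma_jN$ is torsion-free, then $N_{\le j}/N_{\le j-1}\cong\Delta(\Gamma_jN)$.*

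(b) *Let $P$ be finitely generated and $N$ torsion-free, over $\mathcal C$ or $\mathscr H_j$. If $\operatorname{Hom}(P,N)\to\operatorname{Hom}(P,N/tN)$ is onto for all nonzero $t\in\mathcal R$, then $\operatorname{Ext}^1(P,N)=0$.*

*Proof.* The natural surjection $\Delta(\Gamma_jN)\to N_{\le j}/N_{\le j-1}$ is bijective over $K$ by Theorem 2.4(c), and its source is torsion-free. In (b), $\operatorname{Ext}^1(P,N)$ is torsion by semisimplicity over $K$, and torsion-free by hypothesis. ∎

Define $(\Theta N)(k)=N(k+1)$, with a morphism $x$ acting as $x\otimes1$. The cup and cap make $\Theta$ self-adjoint. Write $\operatorname{Ind}$ and $\operatorname{Res}$ for induction and restriction between consecutive Ariki–Koike algebras. The next lemma is a form of the branching rule of [RS].

**Lemma 3.3.** *For every $\mathscr H_j$-module $M$ there is a natural exact sequence*
$$0\to\Delta(\operatorname{Res}M)\to\Theta\Delta(M)\to\Delta(\operatorname{Ind}M)\to0$$
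*in which $\cup_{j+1}m$ maps to $1\otimes m$.*

*Proof.* By freeness it suffices to take $M=\mathscr H_j$. The module $\Theta\Delta_j$ is a quotient of $\Theta\,\mathcal C(j,-)\cong\mathcal C(j+1,-)$ and vanishes below $j-1$. So $\Gamma_{j-1}$ of it is $\mathscr H_j$, $\Gamma_{j+1}$ is a quotient of $\mathscr H_{j+1}$, and the other $\Gamma_i$ vanish. By Lemma 3.2(a) and Theorem 2.4(a), that quotient has rank $\ell(j+1)\operatorname{rank}\mathscr H_j$. Hence it is $\mathscr H_{j+1}$. ∎

Let $H_a$ be the Hecke algebra of $\mathfrak S_a$. The *invariants* of an $H_a$-module $V$ are $\bigcap\ker(T_i-q)$, and its *coinvariants* are $V/\sum(T_i-q)V$. The algebras $H_a$ and $\mathscr H_j$ are symmetric [MM], so parabolic induction agrees with coinduction. In particular, parabolic induction to $H_a$ preserves invariants and coinvariants.

Let $\operatorname{Ind}^{(b)}M$ be induced from the $\mathscr H_j\otimes H_b$-module $M$ on which each generator of $H_b$ acts as $q$. Let $\operatorname{Res}^{(c)}M$ be the $\mathscr H_{j-c}$-module of coinvariants for the last $c$ strands.

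Put $M^\lambda=\mathscr H_jm_\lambda$ and $\mathbf M_j=\bigoplus_{|\lambda|=j}M^\lambda$. Let $\mathcal M$ be the class of direct summands of the modules $\mathbf M_j^{\oplus t}$, for all $j$ and $t$.

**Lemma 3.4.** (a) *For $\mathscr H_j$-modules $M,M'\in\mathcal M$, the $\mathcal R$-module $\operatorname{Hom}(M,M')$ is projective and commutes with base change. Also $\operatorname{Ext}^1(M,M')=0$.*

(b) *The class $\mathcal M$ is preserved by $\operatorname{Ind}^{(b)}$, by $\operatorname{Res}^{(c)}$, and by inflation when entries are appended to $\mathbf w$.*

(c) *Suppose $Q$ has a finite filtration whose factors are quotients of $Q_1,\dots,Q_t\in\mathcal M$, and $\operatorname{rank}Q=\sum\operatorname{rank}Q_i$. Then $Q\cong\bigoplus Q_i$.*

*Proof.* (a) By [DJM], $M^\lambda$ is free and commutes with base change, and $\dim\operatorname{Hom}(M^\lambda,M^\mu)$ is the same over all fields and for all parameters. Thus $\operatorname{Hom}(M^\lambda,M^\mu)$ is the kernel of a matrix of constant rank over a reduced ring. This proves the first assertion, and Lemma 3.2(b) gives the second.

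(b) Inflation appends an empty component to $\lambda$, and $\operatorname{Ind}^{(b)}$ adds a row of length $b$ to the last component. Every $M^\lambda$ arises from $\mathcal R$ by these operations. By induction on their number, the Mackey formula [KMW] shows that the restriction of $M^\lambda$ to a standard parabolic subalgebra $\mathscr H_k\otimes H_\pi$ is a direct sum of modules $M^\nu\otimes V$, with $V$ a Young permutation module. The coinvariants of such a $V$ are $\mathcal R$.

(c) The rank condition forces the factors to be the $Q_i$. Now apply (a). ∎

**Definition 3.5.** Let $\mathcal F$ consist of the $\mathcal C$-modules $N$ with $\Gamma_jN\in\mathcal M$ for all $j$ and $\Gamma_jN=0$ for large $j$. Such a module is *good* if also $L_jN\in\mathcal M$ for all $j$.

Since $\mathscr H_j\in\mathcal M$, each $\mathcal C(k,-)$ is good by Theorem 2.4(a).

**Lemma 3.6.** *If $P$ is good and $N\in\mathcal F$, then $\operatorname{Ext}^1(P,N)=0$. Moreover $\operatorname{Hom}(P,N)$ is finitely generated projective and commutes with base change.*

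*Proof.* For $N=\Delta(M)$, use the adjunction with Lemmas 3.4(a) and 3.2(b). The general case follows along the filtration $N_{\le j}$ by the five lemma. ∎

## 4. The symmetric power functors

In this section $\mathcal R=\tilde R$ and $\mathbf w$ contains at least one $v_i$. Our aim is to lift $\operatorname{Ind}^{(a)}$ to good modules.

The ordinary BMW algebra $\mathscr K_a$ acts on $\Theta^a$ through the last $a$ strands. Let $\Theta^{(a)}N$ be the quotient of $\Theta^aN$ by the images of all $T_i-q$ and $E_i$ in $\mathscr K_a$. The right adjoint of $\Theta^{(a)}$ is their common kernel. Let $\mathcal P_f$ be the set of partitions with exactly $f$ parts, all at most $\ell/2$.

**Theorem 4.1.** *If $P$ is good, then so is $\Theta^{(a)}P$, and*
$$\Gamma_{j'}\Theta^{(a)}P\cong\bigoplus_{b+2f+c=a}\big(\operatorname{Ind}^{(b)}\operatorname{Res}^{(c)}\Gamma_{j'-b+c}P\big)^{\oplus|\mathcal P_f|}.$$

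The algebra $\mathscr K_a$ is the level one algebra with cyclotomic parameter $\varrho^{-1}$. The eigenvalues of its element $Z$ on cell modules of different sizes differ by units of $\tilde R$. So a polynomial in $Z$ gives a central idempotent $\epsilon$ with $\epsilon\mathscr K_a=H_a$ and $\epsilon\cup_i=0$.

Let $Y_m$ be the $H_{2m}$-module generated by $y$ with relations
$$(T_{2i-1}-T_{2i+1})T_{2i}^{-1}y=0\qquad(1\le i<m).$$
Let $Y'_m$ be its quotient by $T_1y=qy$. Compare the perfect matching modules of [RV].

**Lemma 4.2.** *The module $Y_m$ is free of rank $(2m)!/m!$, and for every $\mathcal R$-module $V$ the invariants of $Y_m\otimes V$ embed naturally in $V$. The module $Y_m'$ is spanned by $(2m-1)!!$ elements. If it has that rank, then it is free and has the same embedding property.*

*Proof.* Let $\sigma$ be the product of the $T_i^{-1}$ along a reduced word for the permutation $2i-1\mapsto i$, $2i\mapsto m+i$. Then
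$$(T_i-T_{m+i})\sigma=\sigma T_{2i}(T_{2i-1}-T_{2i+1})T_{2i}^{-1}.$$
Hence $Y_m$ is induced from the regular bimodule $H_m$, viewed as an $H_m\otimes H_m$-module. Both assertions about $Y_m$ follow.

We show by induction that $Y'_m=H_{2m-1}y$, which is clear for $m=1$. Put $A=T_{2m-3}$, $B=T_{2m-2}$ and $C=T_{2m-1}$. By induction $H_{2m-2}y=H_{2m-3}y$. Thus $Ay=hy$ for some $h\in H_{2m-3}$, and
$$H_{2m-1}y=H_{2m-2}y+H_{2m-2}B^{-1}y .$$
We have $CB^{-1}y=AB^{-1}y$, so $y=BA^{-1}CB^{-1}y$. The braid relations give
$$Cy=BA^{-1}CB^{-1}Ay=BA^{-1}hAB^{-1}y .$$
So $C$ preserves $H_{2m-1}y$, as required.

It follows that the restriction of $Y_m'$ to $H_{2m-1}$ is a quotient of $H_{2m-1}\otimes_{H_{2m-2}}Y'_{m-1}$. This gives the spanning bound. If the bound is attained, all these surjections are isomorphisms. The invariants of $Y'_m\otimes V$ then embed in those of $Y'_{m-1}\otimes V$, and we conclude by induction. ∎

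Fix $j,j'$ and put $G=\Gamma_{j'}\Theta^a\Delta_j$, a quotient of $\mathcal C(j,j'+a)$. We consider triples $(b,f,c)$ with $a=b+2f+c$ and $k:=j-c=j'-b\ge0$. For $\gamma\in\mathbb N^f$ put
$$\xi_\gamma=1_k\otimes\cup^{[b]}\otimes z_{\gamma_1}\otimes\dots\otimes z_{\gamma_f}\otimes1_c ,$$
where $\cup^{[b]}$ consists of $b$ nested cups. We have $z_0\otimes1=T_2T_1(1\otimes z_0)$. Hence (2.2) gives, for $s\ge1$,
$$z_s\otimes1=T_2T_1^{-1}(1\otimes z_s)+\delta T_2\sum_{0<i<s}\big(z_{s-i}\otimes X^{-i}-X^{s-i}\otimes z_i\big).\tag{4.3}$$

**Lemma 4.4.** *In $G$, every morphism of degree at most $d$ is a combination of elements $(h'\otimes\beta)\xi_\gamma h$ with $h'\in\mathscr B_{j'}$, $\beta\in\mathscr K_a$, $h\in\mathscr B_j$ and $|\gamma|\le d$.*

*Proof.* Modulo diagrams with fewer crossings and no more dots, we may change a crossing or slide a dot through it. A loop without crossings can be removed without raising the degree. So the usual straightening [GRS] expresses our morphism through reduced diagrams with at most $d$ dots. For each matching we may prescribe the reduced diagram and the position of the dots on each strand.

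We first prove the lemma with the cups $z_{\gamma_i}$ placed to the right of $1_c$, by induction on $a$.

Suppose no strand joins two of the last $a$ top points. If a strand joins two bottom points, or two of the first $j'$ top points, the diagram can be chosen to vanish in $G$. Otherwise it can be chosen as $(h'\otimes\beta)(1_k\otimes\cup^{[b]}\otimes1_c)h$.

Now suppose some strand joins two of the last $a$ points, and take a shortest one. Choose the diagram as $(1_{j'}\otimes\beta)(1\otimes z_s\otimes1)D$, with $D\in\mathcal C(j,j'+a-2)$. By (2.3) we may assume $s\ge0$. By (4.3) and induction on $s$, the morphism $z_s\otimes1$ is a $\mathscr K_3$-combination of the $X^i\otimes z_{s'}$ with $s'\ge0$ and $|i|+s'\le s$. So we can move the cup to the far right without raising the total degree. The induction hypothesis applies to what remains.

Finally, (4.3) also makes $1\otimes z_s$ a $\mathscr K_3$-combination of the $z_{s'}\otimes X^i$ with $0\le s'\le s$. Use this to move the cups across $1_c$, absorbing the new dots in $h$. ∎

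For $\gamma\in\mathcal P_f$, let $Y_\gamma$ be the $H_{2f}$-module induced from the following outer tensor product. A part $t$ of multiplicity $m$ contributes $Y_m$ if $2t<\ell$, and $Y'_m$ if $2t=\ell$.

**Proposition 4.5.** *The $(\mathscr H_{j'}\otimes H_a,\mathscr H_j)$-bimodule $\epsilon G$ has a filtration with one factor*
$$U=H_a\otimes_{H_b\otimes H_{2f}\otimes H_c}\big((\mathscr H_{j'}\otimes_{\mathscr H_k}\mathscr H_j)\otimes Y_\gamma\big)$$
*for each $(b,f,c)$ and each $\gamma\in\mathcal P_f$. Every $Y'_m$ that occurs has rank $(2m-1)!!$.*

Here $T_i\in H_b$ acts on $\mathscr H_{j'}$ by right multiplication by $T_{j'-i}$, and $T_i\in H_c$ acts on $\mathscr H_j$ by left multiplication by $T_{k+i}$.

*Proof.* Let $G_d\subseteq\epsilon G$ be the sub-bimodule generated by the morphisms of degree at most $d$. Since $\epsilon$ kills undotted cups, Lemma 4.4 shows that $G_d/G_{d-1}$ is generated by the $\xi_\gamma$ with $|\gamma|=d$ and all entries positive. Fix one of them. We work modulo $G_{d-1}$ and the sub-bimodule generated by those $\xi_{\gamma'}$ with the same $(b,f,c)$ and $\gamma'$ lexicographically larger.

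*Adjacent cups.* Let $s,t$ be adjacent entries of $\gamma$, and number their four strands $1,\dots,4$. Put $y_{s,t}=X_1^sX_2^t\cup^{[2]}$. By (4.3),
$$y_{s,t}=T_3T_2^{-1}(z_s\otimes z_t)+\delta T_3\sum_{0<i<t}(y_{s+i,t-i}-z_{s-t+i}\otimes z_i).$$
Each $z_{s-t+i}\otimes z_i$ has degree less than $s+t$. By induction on $t$, the terms $y_{s+i,t-i}$ vanish in our quotient. So $y_{s,t}\equiv T_3T_2^{-1}(z_s\otimes z_t)$.

Recall that $T_1\cup^{[2]}=T_3\cup^{[2]}$ and that $X_1X_2$ commutes with $T_1$. If $s=t$, this gives
$$(T_1-T_3)T_2^{-1}(z_s\otimes z_s)\equiv0 .$$
If $s<t$, apply (2.2) to $X_2^{t-s}$. The terms containing $E_1$ absorb $(X_1X_2)^s$ and have lower degree. Hence
$$y_{s,t}\equiv T_1T_3\,y_{t,s}+\delta T_1\sum_{0<i<t-s}y_{t-i,s+i}\equiv0 .$$
So $\xi_\gamma\equiv0$ unless $\gamma$ is a partition.

*The first cup.* Put $t=\gamma_1$. Let $V_i$ be the span of the $hxh'$ with $h,h'\in\mathscr B_i$ and $x\in\mathscr B_{i+1}$ of degree less than $t$. By (2.2) and its mirror image,
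$$X_{i+1}^{\pm t}\equiv T_i^{\pm1}X_i^{\pm t}T_i^{\pm1}\pmod{V_i}.$$
The skein relation and the mirror image of (2.3) allow us to replace both factors $T_i^{-1}$ here by $T_i$. Also $T_iV_{i-1}T_i\subseteq V_i$. Starting from the cyclotomic relation, induction gives
$$X_{k+1}^t\in V_k\quad(2t>\ell),\qquad X_{k+1}^t+w_1\cdots w_\ell X_{k+1}^{-t}\in V_k\quad(2t=\ell).$$

Draw $\cup^{[b]}$ above the other cups, so that the first dotted cup starts on strand $k+1$. Factors from $\mathscr B_k$ are absorbed by the bimodule actions. Hence $\xi_\gamma\equiv0$ if $2t>\ell$. If $2t=\ell$, then $\varrho w_1\cdots w_\ell=-q^{-1}$, and (2.3) gives $Tz_t\equiv\varrho^{-1}z_{-t}\equiv qz_t$ on the first cup.

Crossings slide around $\cup^{[b]}$ and along $1_c$. We have therefore obtained a filtration of $\epsilon G$ whose factors are quotients of the bimodules $U$.

*Ranks.* Let $a$ vary and take exponential generating functions in $\tau$. Put
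$$\Pi=\sum_k\frac{\tau^{b+c}}{b!\,c!}\operatorname{rank}(\mathscr H_{j'}\otimes_{\mathscr H_k}\mathscr H_j).$$
Under $M\mapsto(\operatorname{rank}M)x^j/j!$, the functors $\operatorname{Ind}$ and $\operatorname{Res}$ become $\ell x$ and $\partial=d/dx$. We have $e^{\tau(\ell x+\partial)}=e^{\ell\tau^2/2}e^{\tau\ell x}e^{\tau\partial}$. By Lemma 3.3, the ranks of $G$ have generating function $e^{\ell\tau^2/2}\Pi$.

As $a$ varies, the spaces $K\otimes G$ form a module for the level one category, and $\Gamma_a$ of that module is $K\otimes\epsilon G$. By Theorem 2.4 at level one, the ranks of $\epsilon G$ have generating function $e^{(\ell-1)\tau^2/2}\Pi$.

The bounds of Lemma 4.2 contribute $e^{\tau^2}$ for each part size $t<\ell/2$, and $e^{\tau^2/2}$ for $t=\ell/2$. So the resulting upper bound for the total rank of the $U$ is also $e^{(\ell-1)\tau^2/2}\Pi$. All bounds are therefore attained. Each $U$ is free over $\mathcal R$ and maps isomorphically onto its factor. ∎

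*Proof of Theorem 4.1.* The module $\Gamma_{j'}\Theta^{(a)}\Delta(M)$ consists of the coinvariants of $\epsilon G\otimes_{\mathscr H_j}M$. The coinvariants of $Y_\gamma$ are $\mathcal R$, so those of $U\otimes M$ are $\operatorname{Ind}^{(b)}\operatorname{Res}^{(c)}M$. All functors involved are right exact, and exact over $K$. Lemmas 3.2(a) and 3.4(c) now give the stated formula.

It remains to treat $L_j\Theta^{(a)}P$. This module represents the functor sending $M$ to the $H_a$-invariants of $\operatorname{Hom}(P,\epsilon\Theta^a\Delta(M))$. By Proposition 4.5, $\epsilon\Theta^a\Delta_j$ has a filtration with factors $\Delta(U)$, which are free over $\mathscr H_j$ on each object. This filters our functor by representable subfunctors. By Lemma 4.2 and adjunction, the successive quotients embed naturally in
$$\operatorname{Hom}\big(L_{j'}P,(\mathscr H_{j'}\otimes_{\mathscr H_k}M)^{H_b\otimes H_c}\big)\cong\operatorname{Hom}\big(\operatorname{Ind}^{(c)}\operatorname{Res}^{(b)}L_{j'}P,\,M\big).$$
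Over $K$ these embeddings are isomorphisms. By Yoneda's lemma, $L_j\Theta^{(a)}P$ has a filtration by quotients of the modules $\operatorname{Ind}^{(c)}\operatorname{Res}^{(b)}L_{j'}P$, with equality of ranks. Lemma 3.4 puts it in $\mathcal M$. ∎

## 5. Adding two cyclotomic parameters

In this section $\mathcal R=\tilde R$, and $\mathbf w'$ is a non-empty list obtained by deleting two entries $w,w'$ from $\mathbf w$. Our aim is to lift inflation to good modules.

Primes on $\mathcal C,\mathscr B,\mathscr H,\Delta,L,\operatorname{Ind}$ refer to $\mathbf w'$. For an $\mathscr H_j$-module $M$, let $M^\circ$ be its largest submodule that is an $\mathscr H'_j$-module. Put $g(x)=(x-w)(w'-x)/x$.

**Definition 5.1.** A *link* from a $\mathcal C'$-module $N'$ to a $\mathcal C$-module $N$ is a family of linear maps $\phi:N'(k)\to N(k)$ satisfying
$$X_i\phi=\phi X_i,\qquad \cap_i\phi=\phi\cap_ig(X_{i+1}),\qquad \phi\cup_i=g(X_i)\cup_i\phi,$$
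$$T_i\phi-\phi T_i=\delta\big(\cup_i\phi\cap_iX_i^{-1}-ww'X_i^{-1}\cup_i\phi\cap_i\big).$$
Let $IN'$ be the $\mathcal C$-module generated by symbols $\phi(x)$, linear in $x\in N'(k)$, subject to these relations.

Thus links correspond to homomorphisms $IN'\to N$. The functor $I$ commutes with colimits and base change. It has a right adjoint $J$, with a universal link $JN\to N$.

**Theorem 5.2.** (a) *If $w,w'$ are the last two entries of $\mathbf w$ and $P$ is a good $\mathcal C'$-module, then $IP$ is good and $\Gamma_jIP=\Gamma_jP$.*

(b) *If $w,w'\in\{v_0,\dots,v_r\}$ and $P$ is a good $\mathcal C$-module, then $JP$ is good and $\Gamma_jJP=(\Gamma_jP)^\circ$.*

**Lemma 5.3.** *The link $N'\to IN'$ induces a surjection $\Gamma_jN'\to\Gamma_jIN'$, which is bijective if $\Gamma_jN'$ is torsion-free. Moreover $I\Delta'(M)=\Delta(M)$ for every $\mathscr H_j'$-module $M$.*

*Proof.* Let $W_j\subseteq IN'$ be generated by the $\phi N'(i)$ with $i\le j$. Modulo $W_{j-1}$, the space $\phi N'(j)$ is stable under dots and crossings and is killed by caps. So $W_j/W_{j-1}$ vanishes below $j$, and its value at $j$ is the image of $\phi N'(j)$. Hence $W_j=(IN')_{\le j}$, and the relations give the surjection.

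For injectivity we may work over $K$ and take $N'=\Delta'(S^\lambda)$. It suffices to find a link to $N=\Delta(S^\lambda)$ that is nonzero at the object $|\lambda|$. The vanishing of an element of $IN'$ involves only finitely many relations. So it suffices to do this on any bounded range of objects, for one choice of algebraically independent real parameters.

We use the seminormal forms of [RX, 4.19], with positive square roots as in [RX, 4.42]. Take $w,w'$ to be the two most extreme parameters there. Then $g$ is positive on all contents for $\mathbf w'$ and on their inverses.

The space $N(k)$ has a basis indexed by up-down tableaux $\mathfrak s$, and $X_i$ acts by the $i$th content. If $\mathfrak s_{i-1}\ne\mathfrak s_{i+1}$, then $E_i$ acts as zero and the coefficients of $T_i$ depend only on the two contents. On a class of tableaux that differ only at $i$ and have $\mathfrak s_{i-1}=\mathfrak s_{i+1}$, index the basis by the $i$th content $c$. Then $X_{i+1}=c^{-1}$ and
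$$(E_i)_{cd}=e_ce_d,\qquad (T_i)_{cd}=\delta\,\frac{e_ce_d-\delta_{cd}}{cd-1},\qquad e_c>0 .$$

Scale the bases for different $k$ so that $\cup_i$ and $\cap_i$ are the column and the row $(e_c)$. This is possible for the last cup by Schur's lemma. It then holds for the other cups by $\cup_i=E_i\cup_{i+1}$ and [RX, 4.31], and for the caps by $E_i=\cup_i\cap_i$.

The same description holds for $N'$, with numbers $e'_c$. The residue formula [RX, 4.7, 4.11] gives
$$\frac{e_c^2}{e_c'^2}=ww'\frac{(c-w^{-1})(c-w'^{-1})}{(c-w)(c-w')}=\frac{g(c^{-1})}{g(c)} .$$
Let $\phi$ send the basis vector with contents $c_1,\dots,c_k$ to $\prod_i\sqrt{g(c_i)}$ times the corresponding vector of $N(k)$.

The first three relations follow from the last formula and $g(w)=g(w')=0$. The fourth is clear when $\mathfrak s_{i-1}\neq\mathfrak s_{i+1}$. Otherwise, omitting the factor from the other strands, the $(c,d)$ entry of $T_i\phi-\phi T_i$ is
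$$\delta e_ce'_d\,\frac{g(d^{-1})-g(c)}{cd-1}=\delta e_ce_d'\,(d^{-1}-ww'c^{-1}).$$
This holds for $c=w,w'$ as well, and it is the required relation.

Lemma 3.2(a) now gives $I\Delta_j'=\Delta(\mathscr H_j')$. The last assertion follows by tensoring with $M$. ∎

In the next two statements we base change to a residue field of $\tilde R$, and $M$ is a finite-dimensional $\mathscr H_j$-module.

**Lemma 5.4.** (a) *If $M=M^\circ$, the canonical link $\Delta'(M)\to\Delta(M)$ is injective.*

(b) *We have $(\operatorname{Ind}M)^\circ\subseteq\operatorname{Ind}(M^\circ)$. If $1\otimes m+X_{j+1}^{-1}\otimes m'\in(\operatorname{Ind}M)^\circ$, then $m=m'=0$.*

(c) *For $k>j$, the subspace $\Delta(\operatorname{Res}M)(k-1)$ of $\Delta(M)(k)$ contains no nonzero subspace stable under all $T_i$.*

*Proof.* The right $\mathscr H_j$-module $\mathscr H_{j+1}$ has basis $T_t\cdots T_jX_{j+1}^i$, where $1\le t\le j+1$ and $i$ runs through any $\ell$ consecutive integers.

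Let $M=M^\circ$. By Lemma 5.3, the link $\Theta\Delta'(M)\to\Theta\Delta(M)$ respects the sequences of Lemma 3.3. On the submodules it is the canonical link. On the quotients it is the canonical link followed by $\Delta(\iota)$, where
$$\iota:\operatorname{Ind}'M\to\operatorname{Ind}M,\qquad 1\otimes m\mapsto g(X_{j+1})\otimes m .$$
Use the bases with $0\le i\le\ell-3$ in the source and $-1\le i\le\ell-2$ in the target. They show that $\iota$ is injective, so (a) follows by induction on the object.

For general $M$ we have $(\operatorname{Ind}M)^\circ\cong\operatorname{Ind}'(M^\circ)$, since the left adjoints of these two functors agree. Hence $(\operatorname{Ind}M)^\circ=\iota\operatorname{Ind}'(M^\circ)$. Every nonzero element of this image involves a basis element with $i\ge1$. This proves (b).

For (c) we use induction on $j$, the case $j=0$ being trivial. The crossing of the last two strands induces a homomorphism $\Theta\Delta(\operatorname{Res}M)\to\Theta\Delta(\operatorname{Ind}M)$ that kills $\Delta(\operatorname{Res}^2M)$. Since $T_{j+1}\cup_j=T_j^{-1}\cup_{j+1}$, the map on the quotient is $\Delta$ applied to
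$$\operatorname{Ind}\operatorname{Res}M\to\operatorname{Res}\operatorname{Ind}M,\qquad h\otimes m\mapsto hT_j^{-1}\otimes m .$$
This is injective, by the bases with $-\ell<i\le0$ and the mirror image of (2.2). So a stable subspace lies in $\Delta(\operatorname{Res}^2M)(k-2)$, and it vanishes by induction. ∎

**Proposition 5.5.** *The natural map $\eta:\Delta'(M^\circ)\to J\Delta(M)$ is an isomorphism.*

*Proof.* It is injective by Lemma 5.4(a). Put $N=\Delta(M)$ and $N'=JN$, with universal link $\phi$. By Lemma 5.3 and adjunction:

(∗) a submodule of $N'$ is zero if it is generated by the objects $\le k$ and killed by $\phi$ on those objects.

We prove that $\eta$ is bijective at $k$, for all $M$, by induction on $k$. If $k\le j$, then $N'$ vanishes below $k$. So $\phi$ is $\mathscr H_k$-linear at $k$, and (∗) shows that it embeds $N'(k)$ in $N(k)^\circ$. This settles these cases. If $k\not\equiv j\pmod 2$, then $N'(k)=0$ by (∗).

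Let $k\ge j+2$. Applying the induction hypothesis to the link $\Theta N'\to\Theta N\to\Delta(\operatorname{Ind}M)$ gives
$$\phi N'(k)\ \text{ maps into }\ \Delta\big((\operatorname{Ind}M)^\circ\big)(k-1).\tag{5.6}$$

*Step 1: $\phi$ is injective at $k$.* Let $U$ be its kernel. By induction, Lemma 3.3 and left exactness of $J$, the universal link of $\Theta N$ is injective at $k-1$. So $U$ is the kernel of $\Theta N'\to J\Theta N$ at $k-1$, and is stable under $\mathscr B'_{k-1}$.

For $x\in U$, Definition 5.1 gives
$$\phi(T_{k-1}x)=\cup_{k-1}y+X_{k-1}^{-1}\cup_{k-1}y',\qquad y'=\delta ww'\phi(\cap_{k-1}x),$$
for some $y\in N(k-2)$. Apply the exact functor $\Delta$ to the injection $M\oplus M\to\operatorname{Res}\big(\operatorname{Ind}M/(\operatorname{Ind}M)^\circ\big)$ of Lemma 5.4(b). Together with (5.6), this gives $y=y'=0$.

Thus $T_{k-1}x\in U$, and $\cap_{k-1}x=0$ by induction. So $U$ is a $\mathscr B'_k$-submodule killed by all caps, and $U=0$ by (∗).

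*Step 2: reduction to $M=M^\circ$.* By induction $\phi N'(k-2)\subseteq\Delta(M^\circ)(k-2)$. Hence the image of $\phi N'(k)$ in $\Delta(M/M^\circ)(k)$ is stable under all $T_i$. By (5.6) and Lemma 5.4(b), this image lies in $\Delta(\operatorname{Res}(M/M^\circ))(k-1)$. It vanishes by Lemma 5.4(c).

By (∗), $N'_{\le k}$ maps to zero in $J\Delta(M/M^\circ)$. So $N'(k)=J\Delta(M^\circ)(k)$, and we may assume $M=M^\circ$.

*Step 3: dimensions.* By Step 1, $N'(k)$ embeds in $(J\Theta N)(k-1)$. Induction and Lemma 3.3 give
$$\dim N'(k)\le\dim\Delta'(\operatorname{Res}M)(k-1)+\dim\Delta'(\operatorname{Ind}'M)(k-1)=\dim\Delta'(M)(k).$$
So $\eta$ is bijective at $k$. ∎

*Proof of Theorem 5.2.* The map $\eta$ is defined over $\tilde R$ and corresponds to a natural map $L_jI\to L'_j$. On $\mathcal C'(k,-)$, the source is finitely generated and the target is free over $\tilde R$. The map is bijective over every residue field by Proposition 5.5, hence bijective. By right exactness $L_jI\cong L'_j$. Equivalently, $J\Delta(M)=\Delta'(M^\circ)$ for all $M$. Part (a) follows from this and Lemmas 5.3 and 3.4(b).

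For (b), consider multipartitions of size at most some large bound. Separate those whose components for $w,w'$ are both empty from the others. The eigenvalues of $Z$ on the two classes differ by units. So a polynomial $\pi$ in $Z$ acts as $1$ on the first class and as $0$ on the second. It is an idempotent on $P$, and in this range $\mathscr H'_j=\pi\mathscr H_j$ and $M^\circ=\pi M$.

Thus $M\mapsto J\Delta(M)$ is exact. By Lemma 3.2(b), $\operatorname{Ext}^1(I\mathcal C'(k,-),\Delta(M))=0$ for torsion-free $M$. So $J$ is exact on the filtration $P_{\le j}$, and $\Gamma_jJP=(\Gamma_jP)^\circ$. Lemmas 5.3 and 3.2(a) then give $IJP\cong\pi P$. Hence $L'_jJP=L_j(\pi P)=(L_jP)^\circ$.

Finally, $M^\circ=\mathscr H'_j\otimes_{\mathscr H_j}M$ commutes with $\operatorname{Ind}^{(b)}$. It also commutes with inflation, because $w$ and $w'$ differ from every other entry by a unit. So it preserves $\mathcal M$. ∎

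## 6. A quasi-hereditary cover of $\mathscr B_{r,n}$

We return to the list $\mathbf u$ and construct the cover.

**Proposition 6.1.** *For every $r$-partition $\mu$ there is a good module $\tilde P^\mu$ over $\tilde R$ with $\Gamma_{|\mu|}\tilde P^\mu=M^\mu$. Every simple summand $\Delta(S^\lambda)$ of $K\otimes\tilde P^\mu$ satisfies $\lambda\succeq\mu$ and $|\lambda|\equiv|\mu|\pmod 2$.*

*Proof.* Put $\mathbf w_s=(v_1,u_1,\dots,v_s,u_s)$, preceded by $v_0$ if $r$ is odd. Start with the good module $\mathcal C(0,-)$ for $\mathbf w_1$. For $s=1,\dots,r$, apply $\Theta^{(a)}$ for the successive row lengths $a$ of $\mu^{(s)}$. Then, if $s<r$, pass to $\mathbf w_{s+1}$ by $I$. The number of auxiliary parameters in $\mathbf w_r$ is even, so at the end we can delete them in pairs by $J$. By Theorems 4.1 and 5.2 the result is good, and its highest nonzero $\Gamma_j$ is $M^\mu$.

Fix a row. By Theorem 4.1 and Pieri's rule, the steps for earlier rows put no box in this row or any later one. Each subsequent $\Theta^{(a)}$ adds at most $a$ boxes. This gives the inequalities of Definition 2.5. The parity statement is clear. ∎

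By [Ro, §4.1], a finite projective $R_0$-algebra is split quasi-hereditary with standard modules $W(\lambda)$ if the following hold:

- each $W(\lambda)$ is projective over $R_0$ and has endomorphism ring $R_0$;
- $\operatorname{Hom}(W(\mu),W(\lambda))=0$ unless $\lambda\succeq\mu$;
- each $W(\mu)$ is a quotient of a projective module, with kernel filtered by modules $W(\lambda)$ with $\lambda\succ\mu$;
- the algebra itself is filtered by standard modules.

The resulting split heredity chain is preserved by every base change.

**Theorem 6.2.** *There is a finite projective $R_0$-algebra $\mathscr S_{r,n}$, with an idempotent $e$ and modules $W(\lambda)$ for $\lambda\in\Lambda$, such that the following hold after base change to any commutative $R_0$-algebra $R$.*

(a) *The algebra $\mathscr S_{r,n}$ is split quasi-hereditary, with poset $(\Lambda,\succeq)$ and standard modules $W(\lambda)$.*

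(b) *We have $e\mathscr S_{r,n}e=\mathscr B_{r,n}$, and $eW(\lambda)$ is the cell module labelled by $\lambda$.*

(c) *If $n\ne2$, or if the $\omega_a$ generate the unit ideal of $R$, then*
$$\mathscr S_{r,n}\cong\operatorname{End}_{\mathscr B_{r,n}}(e\mathscr S_{r,n})^{\rm op}.$$
*Equivalently, multiplication by $e$ is fully faithful on projective modules.*

*Proof.* We restrict all modules to the objects $n,n-2,\dots$, so that they are modules over a finite algebra. A module in $\mathcal F$ whose nonzero $\Gamma_j$ lie in this range has a presentation by the corresponding $\mathcal C(k,-)$. Restriction therefore preserves its Hom spaces and its $L_j$, and Lemma 3.6 still applies.

*Construction.* Let $M,M'\in\mathcal M$ be modules for $\mathscr H_j$ and $\mathscr H_{j'}$, with $j\le j'$. Then $\operatorname{Ext}^1(\Delta(M),\Delta(M'))=0$. Indeed, an extension vanishes below $j$ and splits at $j$ by Lemma 3.4(a), and this splitting extends to $\Delta(M)$.

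Work over $R_0$ and start with $Q=\Delta(M^\mu)$. For $j=|\mu|-2,|\mu|-4,\dots$, replace $Q$ by the extension
$$0\to\Delta(\mathbf M_j)^{\oplus t}\to Q'\to Q\to0$$
given by a finite generating set of $\operatorname{Ext}^1(Q,\Delta(\mathbf M_j))$. We obtain $P^\mu\in\mathcal F$ with $\operatorname{Ext}^1(P^\mu,\mathcal F)=0$. This vanishing persists over $\tilde R$ by flatness.

We claim that $P^\mu$ is good. Put $N=\tilde R\otimes P^\mu$. For each $j$ choose a split surjection from a sum of modules $M^\nu$ onto $\Gamma_jN$. By Lemma 3.6 it lifts to a map from the corresponding sum of the $\tilde P^\nu$ to $N_{\le j}$. The sum of these maps is split surjective on each $\Gamma_j$. It is therefore surjective with kernel in $\mathcal F$, so it splits. Hence $N$ is good.

A finitely generated $\mathscr H_j$-module $V$ lies in $\mathcal M$ exactly when
$$\operatorname{Hom}(\mathbf M_j,V)\otimes\operatorname{Hom}(V,\mathbf M_j)\to\operatorname{End}(V)$$
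is onto. This condition descends by faithful flatness, which proves the claim.

Put
$$P=\mathcal C(n,-)\oplus\bigoplus_{\mu\in\Lambda}P^\mu,\qquad \mathscr S_{r,n}=\operatorname{End}(P)^{\rm op},$$
and let $e$ be the projection onto the first summand. By Lemma 3.6, this algebra is finite projective and its formation commutes with base change. The splitting argument above, with the roles exchanged, shows that each $\tilde P^\mu$ is a summand of a sum of copies of $\tilde R\otimes P$.

*Proof of (a).* Let $S_j=\operatorname{End}(\mathbf M_j)^{\rm op}$ be the cyclotomic $q$-Schur algebra. By [DJM], its Weyl modules $W^\lambda$ are free over $R_0$, and the Schur functor sends $W^\lambda$ to $S^\lambda$. Also $\operatorname{Hom}(\mathbf M_j,M^\mu)$ has a Weyl filtration with $W^\mu$ on top, whose other factors strictly dominate $\mu$.

Define a functor from $S_j$-modules to $\mathscr S_{r,n}$-modules by
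$$\Sigma_jV=\operatorname{Hom}_{S_j}\big(\operatorname{Hom}(\mathbf M_j,L_jP),V\big).$$
It is exact because $L_jP\in\mathcal M$. For $M\in\mathcal M$ it sends $\operatorname{Hom}(\mathbf M_j,M)$ to $\operatorname{Hom}(P,\Delta(M))$.

Put $W(\lambda)=\Sigma_{|\lambda|}W^\lambda$. These modules are projective over $R_0$. Over $K$ they are absolutely simple and pairwise non-isomorphic. As $R_0$ is normal, $\operatorname{Hom}(W(\mu),W(\lambda))$ is $R_0$ for $\lambda=\mu$ and zero otherwise.

By Lemma 3.6, $\mathscr S_{r,n}$ is filtered by the $W(\lambda)$. So is the projective module $\operatorname{Hom}(P,P^\mu)$, with $W(\mu)$ on top. Hence every module filtered by the $W(\lambda)$ is a quotient of a projective module with kernel so filtered.

Over $\tilde R$, the projective module $\operatorname{Hom}(\tilde R\otimes P,\tilde P^\mu)$ also has such a filtration with $W(\mu)$ on top. Its other factors satisfy $\lambda\succ\mu$ by Proposition 6.1. Thus $\operatorname{Ext}^1(W(\mu),W(\lambda))=0$ unless $\lambda\succ\mu$, over $\tilde R$ and hence over $R_0$.

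Take successive universal extensions of $W(\mu)$ by the $W(\lambda)$ with $\lambda\succ\mu$, in increasing order. The result has vanishing $\operatorname{Ext}^1$ into every $W(\lambda)$, so it is projective. This proves (a).

*Proof of (b).* We have $\operatorname{End}(\mathcal C(n,-))^{\rm op}=\mathscr B_n$ and $L_j\mathcal C(n,-)=\operatorname{Hom}_{\mathscr H_j}(\Delta_j(n),\mathscr H_j)$. Hence $eW(\lambda)=\Delta_j(n)\otimes_{\mathscr H_j}S^\lambda$, where $j=|\lambda|$.

*Proof of (c).* Work over $R$. We must show that $\operatorname{End}(P)\to\operatorname{End}_{\mathscr B_n}(P(n))$ is bijective. Every object $k\ge1$ is a retract of $k+2$. The object $0$ is a retract of $2$ if the $\omega_a$ generate the unit ideal. This settles all cases except even $n\ge4$.

In that case an endomorphism of $P(n)$ extends uniquely to compatible maps $\psi_k$ for $2\le k\le n$. We claim that
$$0\to N(0)\xrightarrow{\ \cup\ }N(2)\xrightarrow{\ \cup_3-\cup_1\ }N(4)$$
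is exact for $N=P$. Exactness is preserved by extensions, so we may take $N=\Delta(M)$ with $M$ an $\mathscr H_j$-module.

- For $j\ge4$ there is nothing to prove.
- For $j=2$, the last map followed by the quotient map of Lemma 3.3 is $m\mapsto1\otimes m$, which is injective.
- For $j=0$, let $s,t$ run through the $r$ consecutive exponents used in [RS], which include $0$. The $z_s$ form a basis of $\Delta_0(2)$, and the $z_s\otimes z_t$ belong to a basis of $\Delta_0(4)$. The last map is $z_s\mapsto z_s\otimes z_0-z_0\otimes z_s$, and exactness follows.

So there is a unique $\psi_0$ with $\cup\psi_0=\psi_2\cup$. Since $\psi_2$ commutes with $E=\cup\cap$ and $\cup$ is injective, we also have $\psi_0\cap=\cap\psi_2$. Every morphism between $0$ and a positive object factors through $\cup$ or $\cap$. Hence $\psi$ is an endomorphism of $P$. ∎

**Remark 6.3.** The exception in (c) is necessary. Let $n=2$ and $r\ge3$, over a field where all $\omega_a$ vanish. An example is $\mathbf u=(u,u^{-1},q^{-1})$ with $\alpha=1$. The cell module labelled by $\emptyset$ is killed by $E_1$ and is cyclic of dimension $r$ under $X_1$. So $X_1+X_2=X_1+X_1^{-1}$ is a non-scalar endomorphism of it. But $\emptyset$ is maximal for both $\succeq$ and $\unrhd$, so its standard module is projective and has only scalar endomorphisms. Hence no cover satisfies (a) and (b).

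## 7. A cellular basis of $\mathscr B_{r,n}$ and its irreducible modules

We now use the modules $\tilde P^\mu$ to choose the lifts $\hat m_\lambda$ of Theorem 2.4(b).

**Theorem 7.1.** *The lifts $\hat m_\lambda$ can be chosen over $R_0$ so that the elements $C^\lambda_{\mathbf{st}}=y_{\mathbf s}\hat m_\lambda y_{\mathbf t}^*$ form a cellular basis of $\mathscr B_{r,n}$ for the poset $(\Lambda,\succeq)$, over every commutative $R_0$-algebra. The anti-involution and the cell modules are the usual ones.*

*Proof.* It suffices to work over $R_0$. Let $j=|\mu|$. Right multiplication by $m_\mu$ factors as $\mathscr H_j\to M^\mu\to\mathscr H_j$. By Lemma 3.6, over $\tilde R$ these maps lift to
$$\mathcal C(j,-)\to\tilde P^\mu\to\mathcal C(j,-).$$
The composite is given by a lift of $m_\mu$. Its action on $N(j)=\operatorname{Hom}(\mathcal C(j,-),N)$ factors through $\operatorname{Hom}(\tilde P^\mu,N)$. By Proposition 6.1 it kills $\Delta(S^\lambda)(j)$ unless $\lambda\succeq\mu$. Annihilators of finitely generated modules commute with flat base change. By faithful flatness, a lift $\hat m_\mu$ with this property exists over $R_0$.

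Let $\Omega\subseteq\Lambda$ be an upper set for $\succeq$. The span of the $C^\lambda_{\mathbf{st}}$ with $\lambda\in\Omega$ is an $R_0$-direct summand of $\mathscr B_n$. It lies in the annihilator of the cell modules outside $\Omega$, and it has the same rank by Theorem 2.4(c). So it equals that annihilator, which is a $*$-stable ideal.

The error term in the multiplication axiom for $C^\mu_{\mathbf{st}}$ therefore involves only $\lambda\succeq\mu$. By Theorem 2.4(b) it does not involve $\mu$. This proves the axiom for $\succeq$.

It remains to arrange $\hat m_\mu^*=\hat m_\mu$, which we do by induction on $j$. Apply the description of the ideals to $\mathscr B_j$. It shows that $\hat m_\mu-\hat m_\mu^*$ is a combination of the $C^\lambda_{\mathbf{st}}$ with $\lambda\succ\mu$ and $|\lambda|<j$. By induction $*$ permutes these elements. The combination is antisymmetric and $R_0$ has no $2$-torsion, so it equals $x-x^*$ for some $x$ in their span. Replace $\hat m_\mu$ by $\hat m_\mu-x$. ∎

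**Corollary 7.2.** *Over a field, let $L(\mu)$ be the head of $W(\mu)$, and let $D^\mu$ be the quotient of the cell module $eW(\mu)$ by the radical of its form. Then $D^\mu\cong eL(\mu)$. If $D^\mu\ne0$, then*
$$[eW(\lambda):D^\mu]=[W(\lambda):L(\mu)],$$
*and this number vanishes unless $\lambda\succeq\mu$.*

*Proof.* The nonzero $eL(\mu)$ form a complete set of irreducible $\mathscr B_{r,n}$-modules, and so do the nonzero $D^\mu$ by [GL]. In both lists, $\mu$ is the least label for $\succeq$ of a cell module containing the given irreducible module. So the labels agree. The formula follows because multiplication by $e$ is exact. ∎
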